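# Is the spinless-fermion wavevector present in the ground state of the 2D Hubbard and t–J models at low electronic density?

Claude

*Autonomous unpublished manuscript*

The density and spin structure factors of the square-lattice Hubbard and t–J models are determined rigorously through first order in $g=1/\ln(1/n)$, where $n$ is the density. The result holds for every ground state in the thermodynamic limit, for all $0<U\le\infty$ and $0\le J<2t$. The error is controlled in $L^1$ over momenta of order $k_F$, with no smearing. In both models the structure factors are those of the ideal spin-½ gas, corrected by one explicit function that enters the two channels with opposite signs. This function produces a spin peak at $2k_F$ and is analytic at the spinless-fermion wavevector $2k_F^{SF}$. A spinless-fermion component of the density correlations is therefore excluded, even with a weight as small as $g$.

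---

Anderson proposed that two-dimensional correlated electrons may separate into spin and charge degrees of freedom, as they do in one dimension.$^{1}$ In one dimension this has a simple equal-time signature. At $U=\infty$ the density correlations are those of spinless fermions, while the spin correlations are singular at $2k_F$.$^{2}$

Putikka et al.$^{3}$ reported the same two wavevectors in high temperature series for the 2D t–J model, at both low and high density. Chen, Moreo, Ortolani, Dagotto and Lee$^{4}$ then studied the low density region on finite clusters. They found nearly identical correlations in the Hubbard and t–J models, and fitted them by the random-phase approximation (RPA) with a different effective coupling in each channel. They could neither identify $2k_F^{SF}$ nor exclude spin-charge separation, because the long-distance correlations were too small to measure. Later variational and small-cluster studies reached differing conclusions.$^{5}$ Ladder summations predict a Fermi liquid with a coupling of order $g$,$^{6,7}$ but give no error estimate.

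The rigorous results known to us do not decide the question. Fermi liquid behavior has been proved for small $U$ at positive temperature.$^{8}$ For the dilute continuum gas, the energy is known to first order in 2D,$^{9}$ with a recent second-order upper bound,$^{10}$ and to second order in 3D.$^{11}$ Mesoscopic one-body observables have been computed in a 3D trial state.$^{12}$

Here we obtain the two-body correlations of the true ground states, with all distances included and with the constraint of no double occupancy treated exactly. The form of the answer is the one that first-order perturbation theory suggests. What is new is the proof that it is correct for these strongly coupled models.

On an $L\times L$ torus we consider

$$H_U=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow},$$

$$H_J=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j),$$

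the second without double occupancy. The case $U=\infty$ is $J=0$. We take $J<2t$, the range in which two electrons do not bind.$^{7}$ Put $s=t/U$ for the Hubbard model and $s=J/[8(2t-J)]$ for the t–J model. With $\delta n_r=n_r-n$, the structure factors are

$$N(q)=L^{-2}\sum_{r,r'}e^{iq\cdot(r-r')}\langle\delta n_{r'}\delta n_r\rangle,\qquad S(q)=L^{-2}\sum_{r,r'}e^{iq\cdot(r-r')}\langle S^z_{r'}S^z_r\rangle .$$

Let $k_F=\sqrt{2\pi n}$. For $y\in\mathbb R^2$ let $\mathcal L_y=\{l:|l|<1<|l+y|\}$, and define

$$\Phi_0(y)=\frac{|\mathcal L_y|}{\pi},\qquad \Phi_1(y)=\frac2{\pi^2}\int_{\mathcal L_y}\!\int_{\mathcal L_y}\frac{d^2l\,d^2l'}{y\cdot(y+l+l')}. \tag{1}$$

The ideal gas has $N/n=4S/n=\Phi_0(q/k_F)$ as $n\to0$.

**Theorem.** *There is an absolute constant $\kappa>0$ with the following property. Given $s_0$ and $Q$, there are $C$ and $n_0>0$ such that, for either model with $0\le s\le s_0$ and any $0<n<n_0$, every sequence of ground states with $N_L/L^2\to n$ electrons satisfies*

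$$\limsup_{L\to\infty}\frac1{k_F^2L^2}\sum_{|q|\le Qk_F}\left\{\Big|\frac{N(q)}n-\Phi_0+g\Phi_1\Big|+\Big|\frac{4S(q)}n-\Phi_0-g\Phi_1\Big|\right\}\le Cg^{1+\kappa}. \tag{2}$$

*Here $\Phi_0$ and $\Phi_1$ are evaluated at $q/k_F$. The same bound holds for $N_L$-electron states whose energy is within $o(L^2)$ of the minimum.*

A deformation of the Fermi surface of relative size $g$ changes $N(q)$ at order $g$ but costs an energy of order $g^2$ only. We therefore need the energy to better than $g^2$. We first prove an upper bound, and then a matching lower bound in which a sum of squares is retained. The smallness of those squares determines the correlations.

Several tools come from earlier work. Softening the potential before perturbing, and the form of the trial state, follow Refs. 10 and 11. Completing squares with dressed fermion operators follows Refs. 11 and 13. The differential inequality in Lemma 1 is of Hoffmann-Ostenhof type,$^{14}$ and Lemma 4 is a local relative of a bound in Ref. 15. The estimates are proved below.

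We set $t=1$ and shift the band bottom to zero. Lengths are measured in units of $1/k_F$. The lattice spacing is then $b=k_F$, which is smaller than any power of $g$. We write $\int dx=b^2\sum_x$ and $\int_k=\int d^2k/(2\pi)^2$ over the Brillouin zone. The function $\delta$ equals $b^{-2}$ at the origin and zero elsewhere, and $\{c(x),c^\dagger(y)\}=\delta(x-y)$.

Energies are per unit area, in units of $k_F^4$. Each spin has mean density $\rho=1/4\pi$, and the Hubbard interaction is $U\int n_\uparrow n_\downarrow$. The kinetic energy $T$ has dispersion $\varepsilon(k)=b^{-2}\sum_i(2-2\cos bk_i)$, the symbol of $-\Delta$. Terms that vanish as $L\to\infty$ at fixed $n$ are omitted. Constants in $\lesssim$ and $O(\cdot)$ may depend on $s_0$ and $Q$.

Let the Fermi sea $\{\varepsilon\le\mu_0\}$ have area $\pi$, state $\Omega$ and kinetic energy $e_0$, and put $\xi=\varepsilon-\mu_0$. Write $c=p+h^\dagger$ for the parts outside and inside the sea, and let $a$ denote any of the four fields $p_\sigma,h_\sigma$. For a multiplier $M(k)$, $MO$ is the convolution of the field $O(x)$ with the kernel of $M$.

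In a translation invariant state we set $\|O\|^2=\langle O(0)^\dagger O(0)\rangle$. The operator norm is $\|\cdot\|_{\rm op}$, and $\|Mc\|_{\rm op}^2=\int_k|M|^2$. At total density $2\rho$,

$$\langle T\rangle=e_0+\sum_a\||\xi|^{1/2}a\|^2. \tag{3}$$

Put $\ell=\ln(1/g)$ and $\Lambda=g^{-\epsilon}$. The symbol $\Lambda^C$ denotes a power whose exponent does not depend on $\epsilon,s_0,Q$. Finitely many such powers occur. We fix $\epsilon\in(0,1)$ so that all are at most $g^{-1/4}$, and set $\kappa_0=\epsilon/5$. Cutoffs are smooth, lie in $[0,1]$ and have the lattice symmetries. Bounds on their kernels follow by dyadic decomposition and integration by parts.

An excitation with two particle-hole pairs has holes $l,l'$ inside the sea and particles $l+q,l'-q$ outside it. Its energy $\mathcal E$ is the sum of the four $|\xi|$. Let $\int^*=\int_q\int_l\int_{l'}$ over this region, and $I(q)=\int_l\int_{l'}1/\mathcal E$. Let $\vartheta$ be a function of $\Lambda|\xi|$ that vanishes below 1 and equals 1 above 2, and let $\Theta$ be its product over the four legs. Then

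$$I\lesssim1,\qquad I(q)=\frac{\rho^2}{2\varepsilon(q)}+O(|q|^{-3})\ \ (|q|\ge5),\qquad \int_l\int_{l'}\frac{1-\Theta}{\mathcal E}\lesssim\frac{\Lambda^{-1/4}}{(1+|q|)^2}. \tag{4}$$

For $|q|\ge5$ this follows from $\mathcal E=2\varepsilon(q)+O(|q|)$. For $|q|\le5$ use $\mathcal E\ge4\prod|\xi|^{1/4}$, the Schwarz inequality in $l$ and $l'$, and the local integrability of $|\xi|^{-1/2}$. We define

$$\Gamma=\rho^{-2}\int_qI=\frac1{8\pi g}+O(1),\qquad \gamma=\frac1{s+\Gamma}=8\pi g+O(g^2).$$

For an amplitude $\alpha(q,l,l')$, and with $h^\dagger(l)=c(l)$, put

$$A^\dagger[\alpha]=\frac1{\rm area}\sum_{q,l,l'}\alpha\;p^\dagger_\uparrow(l+q)h^\dagger_\uparrow(l)\,p^\dagger_\downarrow(l'-q)h^\dagger_\downarrow(l').$$

We begin the upper bound by deforming the on-site repulsion into a weak, extended one. Let $u_\tau$ be the kernel of $e^{\tau\Delta}$ and $w_\tau=\frac12\int_0^\tau u_{\tau'}d\tau'$, so that $-2\Delta w_\tau=\delta-u_\tau$. Put $\tau_1=g^4$ and $F=s+w_1(0)$. For $s>0$ and $0\le\theta\le1$ define

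$$f_\theta=F-w_1+(1-\theta)w_{\tau_1},\qquad V_\theta=\frac{\theta\delta+(1-\theta)u_{\tau_1}}{f_\theta},\qquad E_\theta=\frac{u_1}{f_\theta}.$$

Then $f_\theta>0$, and $f_\theta\gtrsim1$ away from the origin. The operator $\mathcal H_\theta=-2\Delta+V_\theta-E_\theta$ annihilates $f_\theta$, and $V_1=\delta/s$ is the Hubbard interaction.

Let $H[V]=T+\iint V(x-y)n_\uparrow(x)n_\downarrow(y)$. Let $\mathcal G[V]$ be the lowest eigenvalue per area of $H[V]-\mu\hat N$ over all particle numbers.

**Lemma 1.** *For $0\le\mu\lesssim1$, $\mathcal G[V_1]\le\mathcal G[V_0]+O(g^4)$, uniformly in $s>0$.*

*Proof.* Take a translation averaged ground state for $V=V_\theta$. Let $O=c_\downarrow(y)c_\uparrow(x)$ and $\omega(x-y)=\|O\|$. We have

$$[H[V]-\mu\hat N,O]=(\Delta_x+\Delta_y+2\mu-V(x-y)-\tilde V)O,$$

where $\tilde V\ge0$ is the interaction with the remaining electrons. The expectation of $O^\dagger$ times this commutator is nonnegative. Applying the Schwarz inequality to the hopping terms gives

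$$(-2\Delta+V-2\mu)\,\omega\le0. \tag{5}$$

Filling the Neumann levels of a unit box shows that its kinetic energy is at least $cN_{\rm box}^2-C$. Since $\langle T\rangle\le\mu\langle\hat N\rangle$, it follows that $\langle N_{\rm box}^2\rangle\lesssim1$. Then (5) gives

$$\omega\le e^\mu u_1*\omega\lesssim(u_1*\omega^2)^{1/2}\lesssim1.$$

At the origin (5) also gives $\omega(0)\lesssim f_\theta(0)/\theta$.

Put $\zeta=w_{\tau_1}/f_\theta\ge0$ and $z=\omega/f_\theta$. We drop the index $\theta$ and denote $\partial_\theta$ by a dot. Differentiating $\mathcal Hf=0$ gives $(\dot V-\dot E)f=\mathcal H(\zeta f)$, where $\dot E=\zeta E$. Moreover

$$\mathcal H(fz)(x)=2b^{-2}\sum_{y\sim x}f(y)\,(z(x)-z(y)),$$

so that $\mathcal H(fz^2)\le2z\mathcal H(fz)$. Using (5),

$$\int(\dot V-\dot E)\omega^2=\int\zeta f\,\mathcal H(fz^2)\le2\int\zeta\omega\,\mathcal H\omega\le4\mu\int\zeta\omega^2 .$$

The Hellmann–Feynman theorem now gives $\dot{\mathcal G}\le\int(4\mu+E)\zeta\omega^2$ for almost every $\theta$. The sites $x\ne0$ contribute $O(\int w_{\tau_1})=O(g^4)$. The origin contributes $O(b^2g^{-2})$: for $\theta\le\frac12$ both $\zeta(0)$ and $E(0)$ are bounded, and for $\theta\ge\frac12$ we use $\omega(0)\lesssim f(0)$. ∎

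The next comparison holds at every density.

**Lemma 2.** *Let $J=16/(8+U)$, so that the two models have the same $s$. Measuring which sites are doubly occupied and emptying them maps any Hubbard state to a t–J state of no larger energy.*

*Proof.* Assign $U/4$ of each on-site term to each adjacent bond. We compare, in lattice units, the bond energy before and after the operation. Both conserve the number of electrons on the bond.

The two energies agree for zero or one electron, and for a triplet. For three electrons the Hubbard bond energy is at least 2 and the final energy is 1. For four electrons the final energy is 0.

In the two-electron singlet sector, let $x_0$ be the amplitude with one electron per site and $x_1,x_2$ the doubly occupied amplitudes. The Hubbard bond energy is

$$\sum_{i=1,2}\Big(|x_0-\sqrt2x_i|^2+\tfrac U4|x_i|^2\Big)\ge\frac{2U}{8+U}|x_0|^2=(2-J)|x_0|^2 .$$

The right side is the final energy. ∎

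**Lemma 3.** *In both models the ground state energy is at most $e_0+\gamma\rho^2+O(g^{2+\kappa_0})$.*

*Proof.* The limiting energy is convex in the density,$^{16}$ nonnegative, and bounded above by the energy of the polarized Fermi sea. At our density it therefore has a tangent of slope $0\le\mu\lesssim1$. We apply Lemmas 1 and 2 at this $\mu$. The operation in Lemma 2 lowers the density by only $2b^2\omega(0)^2\lesssim b^2$. It thus suffices to find a state of density $2\rho$ with the stated energy for $H[V_0]$. The case $s=0$ follows by continuity in $J$.

Put $v=u_{\tau_1}/F$ and $\tilde w=w_1-w_{\tau_1}$. Then $V_0=v/(1-\tilde w/F)$ and $0\le\tilde w\lesssim\ell$. With $\tau_0=g^5$, take

$$\alpha_0=-\hat v(q)\,\Theta\,e^{-\tau_0\mathcal E}/\mathcal E,\qquad \mathcal A=A^\dagger[\alpha_0]-A[\alpha_0].$$

The trial state is $e^{\mathcal A}\Omega$. With $a_\tau=\vartheta e^{-\tau|\xi|}a$,

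$$A^\dagger[\alpha_0]=-\int_{\tau_0}^\infty d\tau\iint v(x-y)\,(p_\tau^\dagger h_\tau^\dagger)_\uparrow(x)\,(p_\tau^\dagger h_\tau^\dagger)_\downarrow(y).$$

The kernel of $p_\tau$ has $L^1$ norm $\lesssim\Lambda^Ce^{-\tau/2\Lambda}$. Its supremum and its squared $L^2$ norm are $\lesssim\tau^{-1}e^{-\tau/2\Lambda}$. The same bounds hold for $h_\tau$ without the factor $\tau^{-1}$. An extra multiplier $|\xi|^{1/2}$ costs a factor $1+\tau^{-1/2}$ in the $L^1$ bound for $p_\tau$, and only a constant for $h_\tau$.

Consider the three operators

$$\mathcal C_\sigma(x)=[c_\sigma(x),\mathcal A],\qquad [|\xi|^{1/2}a(x),\mathcal A],\qquad \{c_\downarrow(y),\mathcal C_\uparrow(x)\}.$$

We estimate the first contracted leg in $L^1$ and the uncontracted legs in operator norm. In the third operator the second contracted leg is of the same type as the first, and we estimate it by its supremum. Each $\tau$ integrand is then $\lesssim g\Lambda^C(1+\tau^{-1})e^{-\tau/2\Lambda}$, so all three operator norms are $\lesssim g\Lambda^C$.

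A further commutator with $\mathcal A$ replaces one leg by the convolution of its kernel with $\mathcal C$ or $\mathcal C^\dagger$. It therefore has norm $\lesssim g^2\Lambda^C$.

Now expand $e^{-\mathcal A}Oe^{\mathcal A}$ to first order, with integral remainder, for $O=|\xi|^{1/2}a$ and for $O=c_\downarrow(y)c_\uparrow(x)$. In the second case

$$[O,\mathcal A]=\{c_\downarrow,\mathcal C_\uparrow\}-\mathcal C_\uparrow c_\downarrow+\mathcal C_\downarrow c_\uparrow .$$

Here and in the next commutator the bare fields stand on the right, and $\|c\,e^{\theta\mathcal A}\Omega\|^2=\rho$. Both remainders therefore have norm $\lesssim g^2\Lambda^C$ on $\Omega$. Since $\int V_0\lesssim g$, Eq. (3) gives

$$\langle H[V_0]\rangle=e_0+\rho^2\!\int V_0+\int^*(\mathcal E\alpha_0^2+2\hat V_0\alpha_0)+O(g^3\Lambda^C).$$

Replacing $\hat V_0$ by $\hat v$ costs $O(g^3\ell^2)$. Removing $\Theta$ costs $O(g^2\Lambda^{-1/4}\ell)$ by (4), and removing $\tau_0$ costs $O(\tau_0\int v^2)=O(g^3)$. Thus

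$$\langle H[V_0]\rangle-e_0=\frac{\rho^2}F+\frac{\rho^2}{F^2}\Big(\int u_{\tau_1}\tilde w-\rho^{-2}\!\int_qe^{-2\tau_1\varepsilon}I\Big)+O(g^{2+\kappa_0}).$$

Let $\Gamma'=\int_q(1-e^{-2\tau_1\varepsilon})/2\varepsilon$. The first term in the bracket is $w_1(0)-\Gamma'+O(\tau_1)$. By (4), the second is $\Gamma-\Gamma'+O(\tau_1^{1/2})$. Since $w_1(0)-\Gamma=O(1)$,

$$\frac1F+\frac{w_1(0)-\Gamma}{F^2}=\gamma+O(g^3).$$

This proves the lemma. ∎

We now turn to a state as in the Theorem. We average it over translations and over spin reversal, which changes neither $N(q)$ nor $S(q)$. Then $\|p_\sigma\|=\|h_\sigma\|$. Let $\nu=\sum_a\|a\|^2$, and let $K_<$ be the part of the sum in (3) with $|k|\le10\Lambda$.

**Lemma 4.** *Let $a_1,a_2$ be two of the fields $a$, with multipliers bounded by 1 and supported in $|k|\le10\Lambda$. Then $\|a_1a_2\|\lesssim(\ell K_<)^{1/2}+g^4$.*

*Proof.* Split each field smoothly into a piece with $|\xi|\lesssim g^4$ and $O(\ell)$ dyadic pieces $a^{(\lambda)}$ with $|\xi|\sim\lambda$. In each product, anticommute the factor with larger $\lambda$ to the right. We have $\|a^{(\le\lambda)}\|_{\rm op}\lesssim\lambda^{1/2}$ and $\sum_\lambda\lambda\|a^{(\lambda)}\|^2\lesssim K_<$. The Schwarz inequality in $\lambda$ gives the first term. The product of the two lowest pieces gives the second. ∎

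Next we dress the fields. Let $\chi=1$ for $|k|\le2$ and $\chi=0$ for $|k|\ge3$. Let $\eta=0$ for $|k|\le\Lambda$ and $\eta=1$ for $|k|\ge2\Lambda$. Define $\eta_*$ like $\eta$, with $\Lambda$ replaced by $\Lambda_*=g^2/b$. Put

$$\Psi=(\chi c_\downarrow)(\chi c_\uparrow),\qquad Y_\uparrow=c^\dagger_\downarrow\Psi,\qquad Y_\downarrow=-c_\uparrow^\dagger\Psi,\qquad X_\sigma=\frac\gamma2\,\frac\eta\xi\,Y_\sigma .$$

Note that $\|\Psi\|_{\rm op}\lesssim1$. We set $X_a=X_\sigma$ for $a=p_\sigma$, and $X_a=0$ for holes. With $\bar\eta=\frac12[\eta(l+q)+\eta(l'-q)]$, let

$$\alpha=-\gamma(1-\bar\eta)\Theta/\mathcal E,\qquad A^\dagger=A^\dagger[\alpha],\qquad Z_a=-[a,A^\dagger].$$

The field $Z_a$ carries only momenta below $10\Lambda$. The squares that we retain are

$$\mathcal K_0=\sum_a\big\||\xi|^{1/2}(1-\eta_*^2)^{1/2}(a+X_a)\big\|^2,\qquad T_*=\sum_\sigma\|\nabla\eta_*(p_\sigma+X_\sigma)\|^2,$$

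and $\mathcal K$, which is $\mathcal K_0$ with $a+X_a+Z_a$ in place of $a+X_a$. Here $\nabla$ is the forward difference quotient.

**Lemma 5.** *We have $\mathcal K_0+K_<+T_*\lesssim g^2\ell$, $\ \mathcal K\lesssim g^{2+\kappa_0}$ and $\nu\lesssim g^{1+\kappa_0/2}$.*

*Proof.* (i) *High momenta.* Define $P^M=\frac12[c_\downarrow(Mc_\uparrow)+(Mc_\downarrow)c_\uparrow]$, $P=c_\downarrow c_\uparrow$ and $\Gamma_1=\frac12\int_k\eta^2/\xi$. Then $\Gamma-\Gamma_1=O(\ell)$. We use

$$\langle Y_\uparrow(x)^\dagger Y_\uparrow(y)\rangle=\delta(x-y)\|\Psi\|^2-\langle\Psi^\dagger(x)c^\dagger_\downarrow(y)c_\downarrow(x)\Psi(y)\rangle .$$

The last term is bounded by $\rho\|\Psi\|_{\rm op}^2$, and the kernel of $\eta^2/\xi$ has $L^1$ norm $\lesssim\Lambda^{-2}$. Hence

$$\sum_\sigma\|\xi^{1/2}(p_\sigma+X_\sigma)\|^2=\sum_\sigma\|\xi^{1/2}p_\sigma\|^2+2\gamma\,{\rm Re}\langle\Psi^\dagger P^\eta\rangle+\gamma^2\Gamma_1\|\Psi\|^2+O(g^2\Lambda^{-2}). \tag{6}$$

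The same calculation gives $\|X\|\lesssim g/\Lambda$.

(ii) *The interaction.* Put $j=0$ for the Hubbard model and $j=J/2$ for the t–J model. We claim that

$$\langle H-T\rangle\ge2\gamma\,{\rm Re}\langle\Psi^\dagger P\rangle-s\gamma^2\|\Psi\|^2-T_*+(1-j)\big(T_*^{1/2}-O(g)\big)^2-O(g^4). \tag{7}$$

For the Hubbard model this is just $U\|P-s\gamma\Psi\|^2\ge0$.

For the t–J model, $P$ annihilates the state. Let $m_{i\sigma}=b^2\nabla_ic_\sigma/\sqrt2$, which has operator norm 1. On states without double occupancy, $m_{i,-\sigma}\nabla_ic_\sigma$ equals $\pm b^{-2}$ times the singlet annihilator of the bond. Therefore

$$\langle H-T\rangle=-j\sum_{i,\sigma}\|m_{i,-\sigma}\nabla_ic_\sigma\|^2 .$$

In both models, then, $H\ge(1-j)T$ and $\langle T\rangle\lesssim1$. In particular $\|m\|\lesssim b^2$. Insert

$$c=\eta_*(p+X)+(1-\eta_*)c-\eta_*X .$$

In the last two terms we move $m$ to the right. The middle term is $\lesssim\Lambda_*^2\|m\|\lesssim g^4$. The last is $\lesssim\|\nabla\eta_*X\|_{\rm op}\|m\|\lesssim b$, apart from the anticommutator

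$$\{m_{i,-\sigma},\nabla_i\eta_*X_\sigma\}=\pm\frac{\gamma}{2\sqrt2}\,[G_*(0)-G_*(be_i)]\,[\Psi(x)+\Psi(x+be_i)].$$

Here $G_*$ is the kernel of $\eta_*/\xi$. By symmetry,

$$G_*(0)-G_*(be_i)=\frac{b^2}4\int_k\frac{\eta_*\varepsilon}\xi=\frac14+O(g^4).$$

Also $\|\Psi(x+be_i)-\Psi(x)\|_{\rm op}\lesssim b$. Summing over the four pairs $(i,\sigma)$, we find

$$\langle H-T\rangle\ge-j(T_*^{1/2}+y)^2-O(g^4),\qquad y=\gamma\|\Psi\|/\sqrt8 .$$

Now (7) follows from $j/(1-j)=8s$ and the identity

$$-j(x+y)^2=-x^2+(1-j)\Big(x-\frac{jy}{1-j}\Big)^2-\frac{jy^2}{1-j}.$$

(iii) *A first bound.* Combine (3), (6) and (7). Replacing $\varepsilon$ by $\xi$ in $T_*$ costs only $O(\Lambda_*^{-2})$. We obtain

$$\langle H\rangle-e_0\ge\mathcal K_0+(1-j)\big(T_*^{1/2}-O(g)\big)^2+\langle W\rangle-O(g^2\Lambda^{-2}), \tag{8}$$

$$W=\gamma(\Psi^\dagger P^{1-\eta}+{\rm h.c.})-\gamma^2(s+\Gamma_1)\Psi^\dagger\Psi .$$

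By momentum conservation, all fields in $W$ may be cut off at $3\Lambda$. Its coefficients are $O(g)$, and its multipliers equal 1 for $|k|\le2$.

Put $\mathcal M=\mathcal K_0+g^2\lesssim1$. The bound on $\|X\|$ gives $K_<\lesssim\mathcal M$. It also shows that the density of particles with $|k|\ge2$ is $\lesssim\mathcal M$, because the density above $\Lambda_*$ is $\lesssim\Lambda_*^{-2}$. Splitting at $|\xi|=\mathcal M^{1/2}$ gives $\nu\lesssim\mathcal M^{1/2}$.

Normal order $W$ with respect to $\Omega$. The terms are as follows.

- The constant is $W_0=\gamma\rho^2+\gamma^2\rho^2(\Gamma-\Gamma_1)$.
- In the quadratic terms, holes cancel against particles with $|k|\le2$, because $\|p_\sigma\|=\|h_\sigma\|$. What remains is $O(g\mathcal M)$.
- Terms $a^\dagger a^\dagger aa$ are $O(g\ell\mathcal M)$ by Lemma 4.
- Terms $a^\dagger a^\dagger a^\dagger a$ and their adjoints are $\lesssim g\|aa\|\,\Lambda\nu^{1/2}\lesssim g\Lambda\ell\mathcal M^{3/4}$.
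- The pure creation part of $\gamma(P^{1-\eta})^\dagger\Psi$ is $W_4$, the density of $A^\dagger[\gamma(1-\bar\eta)]$. Hole fields have bounded operator norm, so Lemma 4 gives $|\langle W_4\rangle|\lesssim g(\ell\mathcal M)^{1/2}$.
- The other two pure creation terms have the same form as each other. Their total coefficient is $\gamma^2(\Gamma-\Gamma_1)=O(g^2\ell)$.

Consequently

$$\langle W\rangle=W_0+2\,{\rm Re}\langle W_4\rangle+O(g\Lambda\ell\mathcal M^{3/4}). \tag{9}$$

Insert (9) and Lemma 3 into (8). Young's inequality gives $\mathcal M+T_*\lesssim g^2\ell$, which is the first assertion. It also follows that $\nu\lesssim g\ell^{1/2}$, and the error in (9) becomes $O(g^{5/2}\Lambda^C)$.

(iv) *The remaining square.* Let $W_4^\Theta$ be $W_4$ with the factor $\Theta$ inserted. Each term of $W_4-W_4^\Theta$ has a leg with $|\xi|\le2/\Lambda$, whose operator norm is $\lesssim\Lambda^{-1/2}$. We estimate this leg and one further hole leg in operator norm, and apply Lemma 4 to the other two. This gives

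$$|\langle W_4-W_4^\Theta\rangle|\lesssim g^2\ell\Lambda^{-1/2}.$$

The amplitude $\alpha$ was chosen so that $\sum_a\langle a^\dagger|\xi|Z_a\rangle=\langle W_4^\Theta\rangle$. Therefore

$$\mathcal K=\mathcal K_0+2\,{\rm Re}\langle W_4^\Theta\rangle+\sum_a\big(\langle Z_a^\dagger|\xi|Z_a\rangle+2\,{\rm Re}\langle X_a^\dagger|\xi|Z_a\rangle\big).$$

The last sum is the expectation of a polynomial of degree six in fields cut off at $10\Lambda$. Its kernel has $L^1$ norm $\lesssim g^2\Lambda^C$. After normal ordering, every nonconstant term has an annihilator on the right or a creator on the left. The sum thus differs from its value in $\Omega$ by $O(g^2\Lambda^C\nu^{1/2})$. By (4), that value is

$$\int^*(\mathcal E\alpha^2-2\gamma\bar\eta\alpha)=\gamma^2\!\int^*\frac{1-\bar\eta^2}{\mathcal E}+O(g^2\Lambda^{-1/4}\ell)=\gamma^2\rho^2(\Gamma-\Gamma_1)+O(g^{2+\kappa_0}).$$

In the last step we used $\int^*\bar\eta^2/\mathcal E=\rho^2\Gamma_1+O(1/\Lambda)$. Equations (8) and (9) now give

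$$\langle H\rangle\ge e_0+\gamma\rho^2+\mathcal K-O(g^{2+\kappa_0}).$$

Comparison with Lemma 3 proves the bound on $\mathcal K$.

Finally, modes with $|\xi|\le\lambda$ contribute $O(\lambda)$ to $\nu$. The other modes contribute $O(\mathcal K/\lambda+g^2\Lambda^C)$. Take $\lambda=g^{1+\kappa_0/2}$. ∎

*Proof of the Theorem.* Let $\varphi(q)$ equal 1 for $|q|\le Q$ and vanish for $|q|\ge Q+1$. Decompose the density as

$$\varphi(n_\sigma-\rho)=B_\sigma^\dagger+B_\sigma+D_\sigma,\qquad B=\varphi(hp),\qquad D=\varphi(p^\dagger p-h^\dagger h).$$

We have $\|B\|_{\rm op}\lesssim1$, and $\|B\|\lesssim g\ell$ by Lemma 4. We need two further estimates:

$$\|D\|^2\lesssim g^{1+\kappa_0/2},\qquad \|B-R\|\lesssim g^{1+\kappa_0/3},\qquad\text{where } R_\sigma=\varphi\{h_\sigma,[p_\sigma,A^\dagger]\}. \tag{10}$$

The hole part of $D$ has norm $\lesssim\nu^{1/2}$. In the particle part write $p^\dagger p=p^\dagger(p+X)-p^\dagger X$, and split $p+X$ into dyadic shells $|k|\sim M$. Because $\varphi$ has bounded support, the accompanying $p^\dagger$ may be cut off at $O(M)$, where its operator norm is $O(M)$.

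The part with $|k|\lesssim Q+2$ contributes $O(\nu^{1/2})$. Every other shell contributes at most a constant times the square root of its dressed kinetic energy. There are $O(\ell)$ shells below $10\Lambda$ or above $\Lambda_*$. Between these scales there are $O(1/g)$ shells, and $Z=0$ on them. Hence

$$\|\varphi(p^\dagger(p+X))\|\lesssim\nu^{1/2}+[\ell(\mathcal K_0+T_*)]^{1/2}+(\mathcal K/g)^{1/2}.$$

In $\varphi(p^\dagger X)$ we may replace $p^\dagger$ by $c^\dagger$. For spin up, and at the origin, this term is then

$$-\frac\gamma2\int dz\,c_\downarrow^\dagger(z)O(z),\qquad O(z)=\int dx\,\check\varphi(x)G(x-z)\,c^\dagger_\uparrow(x)\Psi(z).$$

Here $\check\varphi$ and $G$ are the kernels of $\varphi$ and $\eta/\xi$. The operator $O(z)$ anticommutes with $c_\downarrow$. Since $(1+|x|)^3G$ has bounded $L^2$ norm, $\|O(z)\|_{\rm op}\lesssim(1+|z|)^{-3}$. Normal ordering in $c_\downarrow$ gives

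$$\Big\|\int c^\dagger_\downarrow O\Big\|^2\le\int\|O\|_{\rm op}^2+\rho\Big(\int\|O\|_{\rm op}\Big)^2\lesssim1 .$$

This term is therefore $O(g)$, and Lemma 5 gives the first estimate in (10).

Only bounded momenta occur in $B$, so $X=0$ there. Decompose $hp$ as in Lemma 4, and write the factor on the right as $a=(a+Z_a)+[a,A^\dagger]$. The terms containing $a+Z_a$, together with the lowest piece, have total norm $\lesssim(\ell\mathcal K)^{1/2}+g^4$.

In the other terms move the left factor to the right, where it gives $O(g\Lambda^C\nu^{1/2})$. The anticommutators produced in this way add up to $R$, because $\{p,[h,A^\dagger]\}=-\{h,[p,A^\dagger]\}$. This proves the second estimate in (10). We also have $\|R\|_{\rm op}\lesssim g\Lambda^C$.

For a field $O$ put $\hat O(q)=({\rm area})^{-1/2}\int e^{iq\cdot x}O(x)\,dx$. The Schwarz inequality and Plancherel's theorem give

$$\int_q|\langle\hat O(q)^\dagger\hat O'(q)\rangle|\le\|O\|\,\|O'\|. \tag{11}$$

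This inequality turns the local estimates (10) into control of correlations at all distances.

Let $\beta_\sigma(q)$ be the transform of $B_\sigma^\dagger$, and let $C_{\sigma\sigma'}(q)$ be the structure factor of $n_\sigma-\rho$ and $n_{\sigma'}-\rho$. By (10) and (11), on $|q|\le Q$ and up to an $L^1$ error $O(g^{1+\kappa_0/3})$,

$$C_{\sigma\sigma'}=\langle\beta_\sigma^\dagger\beta_{\sigma'}\rangle+\langle\beta_\sigma^\dagger(\hat R+\hat D)_{\sigma'}\rangle+\langle(\hat R+\hat D)_\sigma^\dagger\beta_{\sigma'}\rangle .$$

The operator $\beta^\dagger$ contains only annihilators. Commute it to the right, and commute $\beta$ to the left in the last term. By (11), the reordered products have $L^1$ norm $\lesssim\|B\|(\|B\|+\|R\|_{\rm op}+\|D\|)$, which is within the same error. Only the commutators remain.

- The commutator $[\beta^\dagger,\hat D]$ vanishes. It would annihilate a particle and a hole at the same momentum.
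- We have $\langle[\beta_\sigma^\dagger,\beta_{\sigma'}]\rangle=\delta_{\sigma\sigma'}[\rho\Phi_0(q)+O(\nu+b)]$.
- The operator $\hat R_{\sigma'}$ creates a particle-hole pair of spin $-\sigma'$, with amplitude $\int_{l'}\alpha$. So $[\beta^\dagger_\sigma,\hat R_{\sigma'}]$ vanishes for equal spins. For opposite spins its expectation is $\int_l\int_{l'}\alpha+O(g\Lambda\nu)=-\gamma I(q)+O(g\Lambda^{-1/4})$.

Thus $C_{\sigma\sigma}=\rho\Phi_0$ and $C_{\sigma,-\sigma}=-2\gamma I$, up to $O(g^{1+\kappa_0/3})$ in $L^1$. It follows that $N/n$ and $4S/n$ equal $\Phi_0\mp8\pi\gamma I$ to the same accuracy.

With $\Theta$ inserted, replacing $\varepsilon$ by $k^2$ in $I$ costs $O(b\Lambda^C)$, and (4) controls the insertion and removal of $\Theta$. After this replacement, $l'\to-l'$ gives $\mathcal E=2q\cdot(q+l+l')$, so that $64\pi^2I=\Phi_1$. Since $\gamma=8\pi g+O(g^2)$, we obtain (2) with $\kappa=\kappa_0/3$. ∎

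We can now compare (2) with the numerical observations. For $|y|\ge2$ the region $\mathcal L_y$ is the whole unit disc and $\Phi_0=1$. Expanding the denominator in (1), with $y$ along the first axis, gives

$$\Phi_1(y)=\frac2{\pi^2}\sum_{m\ge0}|y|^{-2m-2}\iint_{|l|,|l'|<1}(l_1+l_1')^{2m}\,d^2l\,d^2l'=\frac2{|y|^2}+\frac1{|y|^4}+\cdots .$$

All coefficients are positive, and the series converges for $|y|>2$. In that range $\Phi_1$ is analytic and strictly decreasing. Just below $|y|=2$ we have $\Phi_0\simeq1-\frac4{3\pi}(2-|y|)^{3/2}$.

The spin curve $\Phi_0+g\Phi_1$ therefore has a peak that rises above the ideal gas plateau by an amount of order $g$. Its position is within $O(g^{2/3}k_F)$ of $2k_F$. The density curve $\Phi_0-g\Phi_1$ is lowered at $2k_F$ and keeps rising smoothly beyond it. These are the features seen in Ref. 4.

Spinless fermions at the same density would give $N/n=\Phi_0(y/\sqrt2)$, which is singular at $|y|=2\sqrt2$. Suppose that near this circle the limiting $N/n$ equals $c_{SF}\Phi_0(y/\sqrt2)$ plus a smooth function, each of whose derivatives is bounded independently of $n$. Then

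$$|c_{SF}|\lesssim g^{1+\kappa/2}.$$

To see this, choose a smooth compactly supported $\zeta$ whose first $m$ moments vanish, with $\int_{x<0}\zeta(x)|x|^{3/2}dx\ne0$. Integrate against $\zeta((|y|-2\sqrt2)/\lambda)/|y|$ and use (2). This gives

$$|c_{SF}|\lambda^{5/2}\lesssim\lambda^{m+1}+g^{1+\kappa}.$$

Take $\lambda=g^{\kappa/5}$ and $m$ large. The spinless component is thus smaller than the leading interaction effect itself.

Equation (2) also accounts for the success of the RPA. Let $\chi_0$ be the Lindhard function for one spin. The RPA expressions $\chi_0/(1\pm\bar U\chi_0)$ have first-order terms $\mp\bar U\chi_0^2$, and $\int_0^\infty\chi_0(q,i\omega)^2d\omega=2\pi I(q)$. Hence the RPA is exact through order $g$, with the single coupling $\bar U=8\pi t/\ln(1/n)$ in both channels and in both models. The need for two different fitted couplings in Ref. 4 is not a leading-order effect.

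The result is asymptotic, and we have not computed $n_0$. It gives no numerical guarantee at the densities $n\approx0.2$ used in the simulations, and it says nothing about the region near half filling. It also leaves room for singularities of total weight below $g^{1+\kappa}$, such as those caused by Kohn–Luttinger pairing.$^{17}$ We therefore do not claim that the ground state is a Fermi liquid on all energy scales.

In summary, at low density the ground states of the 2D Hubbard and t–J models have the same structure factors through order $1/\ln(1/n)$, and these are given by (1) and (2). To this order $2k_F$ is the only nonzero characteristic wavevector in either channel. The equal-time signature of spin-charge separation proposed in Ref. 3 is absent in the dilute limit.
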